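# Varieties of small degree with crepant singularities: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrametti, Knutsen, Lanteri and Novelli classified the projective varieties with crepant singularities whose degree is less than twice the codimension plus two. Their proof quotes the classification of extremal contractions of high nef value. We give a short proof of the full theorem from textbook facts, quoting no classification of polarized varieties or of extremal contractions. The list of cases is read off from the integer solutions of $(n-2)a<r\le f+1\le n+1$.

## 1. Introduction

We work over $\mathbb C$. Varieties are integral and projective. A *pair* $(M,L)$ is a smooth variety of dimension $n$ with a line bundle. A *ray* is a $K_M$-negative extremal ray $R$ of $\overline{NE}(M)$. It is *non-nef* if some effective divisor is negative on it. If $L\cdot R>0$, put
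$$\tau(R)=\frac{-K_M\cdot R}{L\cdot R}.$$

A *simple blow-down* $\sigma:(M',L')\to(M'',L'')$ is the blow-up of a point of the smooth variety $M''$, with exceptional divisor $E$ and $L'=\sigma^*L''-E$.

A *first reduction* $\Phi:(\mathcal M,\mathcal L)\to(M,L)$ is a possibly empty composite of simple blow-downs such that $M$ has no non-nef ray with $L\cdot R>0$ and $\tau(R)=n-1$. The first reduction of [BKLN, 1.5] has these properties. We prove that first reductions exist and that the theorem holds for each of them.

A pair $(M,L)$ has one of the following *types* if it has a ray $R$ with $L\cdot R>0$ whose invariant $\tau$ and contraction $\varphi:M\to Y$ are as stated. Here $Q^n$ is the smooth quadric, and fibres are polarized by $L$.

| Type | $\tau$ | Description |
|---|---|---|
| A1 | $n+1$ | $(\mathbb P^n,\mathcal O(1))$ |
| A2 | $n$ | $(Q^n,\mathcal O(1))$ |
| A3 | $n$ | scroll: $Y$ is a smooth curve and every fibre is $(\mathbb P^{n-1},\mathcal O(1))$ |
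| B1 | $n-1$ | del Pezzo: Picard number one, $L$ ample, $-K_M=(n-1)L$ |
| B2 | $n-1$ | $Y$ is a smooth curve, every fibre is an integral quadric in $\mathbb P^n$ with $\mathcal O(1)$, and the general fibre is smooth |
| B3 | $n-1$ | scroll: $Y$ is a smooth surface and every fibre is $(\mathbb P^{n-2},\mathcal O(1))$ |
| C1 | $5/2$ | $(\mathbb P^4,\mathcal O(2))$ |
| C2 | $3/2$ | $(Q^3,\mathcal O(2))$ |
| C3 | $4/3$ | $(\mathbb P^3,\mathcal O(3))$ |
| C4 | $3/2$ | $Y$ is a smooth curve and every fibre is $(\mathbb P^2,\mathcal O(2))$ |

For $n\geq3$, the groups A, B and C are the cases of Propositions 1.2, 1.3(1)–(3) and 1.4 of [BKLN], respectively.

A resolution $\pi:\mathcal M\to X$ is *crepant* if the normalization $X'$ of $X$ is $\mathbb Q$-Gorenstein and $K_{\mathcal M}$ is the pull-back of $K_{X'}$.

**Theorem** ([BKLN, Theorem 4.2]). *Let $X\subset\mathbb P^N$ be a nondegenerate variety of dimension $n\ge3$, codimension $c$ and degree $d<2c+2$. Let $\pi:\mathcal M\to X$ be any crepant resolution and put $\mathcal L=\pi^*\mathcal O_X(1)$. Then either $(\mathcal M,\mathcal L)$ has type A, or its first reduction has type B or C. In type B3 the base surface is birationally ruled.*

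Nondegeneracy is tacit in the statement in [BKLN] and is used in the proof there. Without it, the degree hypothesis would impose no condition.

### Previous work

For smooth $X$ the theorem is due to Ionescu [I1].

The proof in [BKLN] rests on the three propositions just mentioned and on the description of birational rays. These are quoted from adjunction theory and the theory of Fano–Mori contractions; see [F1], [I2], [BS] and [AO]. That proof then develops a nef threshold for nef line bundles, follows it through the first reduction, and examines the reduction map case by case.

Andreatta [A, Corollary 6.2] allows arbitrary singularities. His conclusion holds up to birational modifications that may include flips. He uses the minimal model program with scaling and the relative base point freeness theorem of [AW], and he also quotes the adjunction-theoretic classification. I know of no other proof.

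### What is new

The contribution is a short proof that includes the part both earlier proofs quote. There are three simplifications.

1. One elementary lemma on the graph of a linear system identifies general fibres, special fibres and exceptional divisors. It needs neither normality nor induction on dimension. It replaces the Kobayashi–Ochiai theorem, $\Delta$-genus theory and relative base point freeness.
2. The three classification propositions become one computation, made with the generator of $\operatorname{Pic}M/\varphi^*\operatorname{Pic}Y$ in place of $L$.
3. The first reduction is controlled by one formula for strict transforms of curves. Nef thresholds and pseudo-effectivity do not appear.

The individual techniques are classical:

- Counting roots of Hilbert polynomials goes back to [KO], and is applied to contractions in [F1].
- Lemma 1 is a special case of Fujita's results on $\Delta$-genus zero [F3]. The degree comparison in its proof is in the spirit of [F2].
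- In Section 3, the dimension count is Ionescu's [I2, Theorem 0.4], and the multisection argument is Fujita's [F1, Lemma 2.12].
- In Section 4, the use of Clifford's theorem and of the strict transform of a line follows [BKLN].

### Tools

We use four general facts about a smooth $n$-fold $M$.

**(T1) Cone and contraction theorem** [KM, Theorem 3.7]. The cone $\overline{NE}(M)$ is the sum of its $K_M$-nonnegative part and the rays. Each ray $R$ is spanned by a rational curve. It has a contraction $\varphi:M\to Y$ onto a normal variety, with $\varphi_*\mathcal O_M=\mathcal O_Y$, which contracts exactly the curves in $R$. A line bundle of degree zero on $R$ is a pull-back from $Y$.

**(T2) Bend and break** [D, Theorem 2.6 and Proposition 3.2]. At a nonconstant map $u$, the scheme $\operatorname{Mor}(\mathbb P^1,M)$ has dimension at least $n-K_M\cdot u_*\mathbb P^1$. If the maps agreeing with $u$ at $0$ and $\infty$ form a family of dimension at least $2$ at $u$, then $u_*\mathbb P^1$ is numerically a sum of at least two rational curves, not necessarily distinct.

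**(T3) Vanishing** [KM, Theorem 2.64]. If $D$ is a nef and big line bundle, then $H^i(M,K_M+D)=0$ for $i>0$.

**(T4) Negativity** [KM, Lemma 3.39]. An exceptional prime divisor of a birational morphism from $M$ onto a normal variety is negative on some contracted curve.

We also use Clifford's theorem, the bound $\deg W\ge\operatorname{codim}W+1$ for a nondegenerate variety $W$, and standard generalities such as Bertini's theorem, semicontinuity and Zariski's main theorem. The last sentence of the Theorem uses Enriques' criterion: a surface whose plurigenera all vanish is birationally ruled [B, Chapter VI].

## 2. Recognizing projective spaces and quadrics

In this section $V$ is a variety of dimension $f\ge1$, not necessarily normal, and $H$ is an ample line bundle on $V$.

**Lemma 1.** *Suppose $\delta:=H^f\le2$ and $h^0(H)\ge f+\delta$. Then $(V,H)$ is $(\mathbb P^f,\mathcal O(1))$ if $\delta=1$, and an integral quadric in $\mathbb P^{f+1}$ with $\mathcal O(1)$ if $\delta=2$.*

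*Proof.* Choose $f+\delta$ independent sections of $H$. They define a dominant rational map to a nondegenerate variety $W\subset\mathbb P^{f+\delta-1}$, of some dimension $w\le f$. Let $V'\subset V\times W$ be the closure of its graph, that is, the blow-up of the base ideal.

Write $H$ and $P$ for the pull-backs of $H$ and $\mathcal O_W(1)$ to $V'$. Both are nef, and $H+P$ is ample. Moreover $H-P\sim B$, where the effective Cartier divisor $B$ is the preimage of the base scheme.

Put $d_i=H^{f-i}P^i$. Then
$$d_i-d_{i+1}=H^{f-1-i}P^iB\ge0.\tag{1}$$
The class $P^w$ is represented by $\deg W$ general fibres of $V'\to W$, and $H$ is ample on each of them. Hence
$$\delta=d_0\ \ge\ d_w\ \ge\ \deg W\ \ge\ \operatorname{codim}W+1=\delta+f-w.$$
So $w=f$, $\deg W=\delta$, and all the numbers in (1) vanish. Thus $(H+P)^{f-1}B=0$, which forces $B=0$.

The rational map is therefore a morphism $V\to W$. It is finite because $H$ is ample, and birational because $H^f=\deg W$. Its target is $\mathbb P^f$ or an integral quadric, and so is normal. Hence it is an isomorphism. ∎

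**Lemma 2.**

(a) *If $H^i(V,tH)=0$ for all $i>0$ and $t\ge-f$, then $(V,H)\cong(\mathbb P^f,\mathcal O(1))$.*

(b) *If $V$ is smooth and $K_V=-fH$, then $(V,H)\cong(Q^f,\mathcal O(1))$.*

*Proof.* The polynomial $p(t)=\chi(V,tH)$ has degree $f$, so it is determined by $f+1$ values. We have $h^0(\mathcal O_V)=1$, and $h^0(tH)=0$ for $t<0$.

In (a), $p(0)=1$ and $p(t)=0$ for $-f\le t<0$. So $p(t)=\binom{t+f}{f}$. This gives $H^f=1$ and $h^0(H)=f+1$.

In (b), (T3) gives $p(t)=h^0(tH)$ for $t>-f$. Thus $p(0)=1$ and $p(t)=0$ for $-f<t<0$. Serre duality gives $p(-f)=(-1)^f$. So $p(t)=\binom{t+f}{f}+\binom{t+f-1}{f}$. This gives $H^f=2$ and $h^0(H)=f+2$.

In both cases Lemma 1 applies. ∎

## 3. Rays with $\tau>n-2$

**Proposition 3.** *Let $(M,L)$ be a pair with $n\ge3$, and let $R$ be a ray with $L\cdot R>0$ and $\tau(R)>n-2$. Let $\varphi:M\to Y$ be its contraction.*

- *If $\varphi$ is birational, it is a simple blow-down, $R$ is non-nef and $\tau(R)=n-1$.*
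- *Otherwise $R$ makes $(M,L)$ a pair of type A, B or C.*

*Proof.* By (T1), $\operatorname{Pic}M/\varphi^*\operatorname{Pic}Y\cong\mathbb Z$. Let $H$ represent the generator that is positive on $R$. It is $\varphi$-ample, so after adding a pull-back we may assume it is ample. Modulo pull-backs, write
$$L=aH,\qquad -K_M=rH.$$
Here $a$ and $r$ are positive integers and $\tau(R)=r/a$. Thus $r>(n-2)a$, and in particular $r\ge n-1$.

**Step 1: the birational case.**

*A divisor is contracted to a point.* Let $\Gamma$ be a rational curve in $R$ of least $H$-degree. By (T2), its normalization map lies in an irreducible component $Z$ of $\operatorname{Mor}(\mathbb P^1,M)$ with $\dim Z\ge n+r$. Every $u\in Z$ satisfies $u_*\mathbb P^1\equiv\Gamma$, so its image is contracted by $\varphi$.

Let $E$ and $E'$ be the closures of $\{u(0):u\in Z\}$ and $\{u(\infty):u\in Z\}$. They are irreducible and lie in the exceptional locus. The map
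$$\mathrm{ev}:Z\to E\times E',\qquad u\mapsto(u(0),u(\infty))$$
has fibres of dimension at most one. Otherwise (T2) would break $\Gamma$ into rational curves of smaller degree, which lie in $R$ by extremality. Therefore
$$n+r-1\le\dim\mathrm{ev}(Z)\le\dim E+\dim E'\le 2n-2.\tag{2}$$

Since $r\geq n-1$, equality holds throughout. So $r=n-1$, and then $(n-2)a<r$ gives $a=1$. Also, $E$ is a divisor and $\mathrm{ev}$ is dominant. Hence $\varphi(x)=\varphi(x')$ for all $(x,x')\in E\times E'$, and $\varphi(E)$ is a point $y$.

By (T4), $E=-eH$ modulo pull-backs, with $e\ge1$. So $R$ is non-nef and all its curves lie in $E$. Thus $E$ is the support of $\varphi^{-1}(y)$, and $\varphi$ is an isomorphism off $E$.

*The divisor is a projective space.* Fix $j\ge0$ and put $D=jH+\varphi^*A$, with $A$ sufficiently ample on $Y$. Both $D$ and $D-E$ are nef and big. Apply (T3) to the first two terms of
$$0\to\mathcal O_M(K_M+D-E)\to\mathcal O_M(K_M+D)\to\mathcal O_E((j-n+1)H)\to0.$$
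We get $H^i(E,tH)=0$ for $i>0$ and $t\ge-(n-1)$. By Lemma 2(a), $(E,H|_E)\cong(\mathbb P^{n-1},\mathcal O(1))$. Adjunction gives $-n=-(n-1)-e$, so $e=1$.

*The contraction is a blow-up.* This is Castelnuovo's argument [H, V.5.7]. For $I=\mathcal O_M(-E)$, the sheaves $I^j/I^{j+1}=\mathcal O_{\mathbb P^{n-1}}(j)$ have no $H^1$. The theorem on formal functions gives
$$\widehat{\mathcal O}_{Y,y}=\varprojlim H^0(\mathcal O_M/I^j)=\mathbb C[[x_1,\dots,x_n]],$$
where the $x_i$ lift a basis of $H^0(I/I^2)$. So $Y$ is smooth and $\mathfrak m_y\mathcal O_M=I$. The induced morphism $M\to\operatorname{Bl}_yY$ is birational and bijective, hence an isomorphism. Since $a=e=1$, the bundle $L+E$ is a pull-back. Thus $\varphi$ is a simple blow-down.

**Step 2: the general fibre.** From now on let $f=n-\dim Y>0$. A general fibre $F$ is smooth, with $K_F=-rH|_F$.

If $r\ge f+1$, then (T3) and Lemma 2(a) give $(F,H|_F)\cong(\mathbb P^f,\mathcal O(1))$, and hence $r=f+1$. If $r=f$, then Lemma 2(b) gives $(F,H|_F)\cong(Q^f,\mathcal O(1))$. In all cases
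$$(n-2)a<r\le f+1\le n+1.\tag{3}$$
In particular $\dim Y\le2$. If $\dim Y=1$, then $r\in\{f,f+1\}$. If $\dim Y=2$, then $r=f+1$.

**Step 3: all fibres.** Suppose $\dim Y>0$. We claim that $Y$ is smooth and that $\varphi$ is flat with integral fibres.

A prime divisor $G$ that does not dominate $Y$ misses a general fibre, so $G\cdot R=0$. By (T1), $\mathcal O_M(G)$ is a pull-back, and so are all its sections. Thus
$$G=\varphi^*G_Y\quad\text{for an effective Cartier divisor }G_Y\text{ on }Y.\tag{4}$$

If $Y$ is a curve, it is smooth and $\varphi$ is flat. By (4), each reduced component of a fibre is the whole scheme-theoretic fibre. This proves the claim for curves.

Let $Y$ be a surface. By (4) no fibre contains a divisor, so all fibres have pure dimension $f=n-2$. Fix $y\in Y$, choose $k$ with $kH$ very ample, and let $T$ be the intersection of $f$ general members of $|kH|$. Then $T$ is a smooth surface. The map $T\to Y$ has degree $k^f$, because $H^f\cdot F=1$. Its fibre over $y$ consists of
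$$s=k^f\,\bigl(H^f\cdot\varphi^{-1}(y)_{\rm red}\bigr)\ge k^f$$
distinct points.

Take a small connected analytic neighbourhood $U$ of $y$. It is normal, hence irreducible. Its preimage in $T$ is a disjoint union of neighbourhoods of the $s$ points, each finite and surjective over $U$. Their degrees add up to $k^f\le s$, so each has degree one. By normality each is isomorphic to $U$. Thus $Y$ is smooth at $y$.

Now $\varphi$ is an equidimensional morphism of smooth varieties, so it is flat with Cohen–Macaulay fibres. These fibres have $H$-degree one. They are therefore irreducible and generically reduced, hence integral. The claim follows.

By flatness and semicontinuity, every fibre $V$ satisfies $H^f\cdot V=\delta$ and $h^0(H|_V)\ge f+\delta$, where $\delta=1$ if $r=f+1$ and $\delta=2$ if $r=f$. By Lemma 1, every fibre is accordingly $\mathbb P^f$ or an integral quadric, with $H|_V=\mathcal O(1)$.

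**Step 4: the list.** It remains to solve (3). For $a=1$ there are six solutions:

| $(r,f)$ | $(n+1,n)$ | $(n,n)$ | $(n,n-1)$ | $(n-1,n)$ | $(n-1,n-1)$ | $(n-1,n-2)$ |
|---|---|---|---|---|---|---|
| Type | A1 | A2 | A3 | B1 | B2 | B3 |

For $a\ge2$, (3) gives $2(n-2)<n+1$, so $n\le4$. There are five solutions:

| $(n,a,r,f)$ | $(4,2,5,4)$ | $(3,2,3,3)$ | $(3,3,4,3)$ | $(3,2,3,2)$ | $(3,2,4,3)$ |
|---|---|---|---|---|---|
| Type | C1 | C2 | C3 | C4 | B1 |

In the two B1 entries, $Y$ is a point, so $\operatorname{Pic}M=\mathbb ZH$ and $-K_M=(n-1)L$. In all other entries $r\in\{f,f+1\}$, and Steps 2 and 3 give the stated description. ∎

**First reductions exist.** The curves of a non-nef ray do not cover $M$, so its contraction is birational. If also $L\cdot R>0$ and $\tau(R)=n-1$, Proposition 3 shows that the contraction is a simple blow-down. Each such step lowers the Picard number, so repeating it ends in a first reduction.

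## 4. Proof of the Theorem

**A negative intersection number.** Intersect general members of $|\mathcal L|$ to obtain a smooth irreducible surface $S$ and a smooth irreducible curve $C\subset S$, of genus $g$. Then $\deg\mathcal L|_C=d$. Each cut loses at most one section, so
$$h^0(\mathcal L|_C)\ge N+1-(n-1)=c+2.$$
If $\mathcal L|_C$ were special, Clifford's theorem would give $d\ge2c+2$. So it is nonspecial, and Riemann–Roch gives $g\le d-c-1$. By adjunction,
$$(K_{\mathcal M}+(n-2)\mathcal L)\cdot\mathcal L^{n-1}=K_S\cdot C=2g-2-d\le d-2c-4<0.\tag{5}$$

**A property preserved by reduction.** Consider the following property of a pair $(M,L)$.

> **(P)** $L$ is nef, and $K_M\cdot\Gamma\ge0$ for every curve $\Gamma$ with $L\cdot\Gamma=0$.

The pair $(\mathcal M,\mathcal L)$ satisfies (P). Indeed, a curve of $\mathcal L$-degree zero is contracted by $\mathcal M\to X'$, so it has $K_{\mathcal M}$-degree zero. This is the only use of crepancy.

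Let $\sigma:(M',L')\to(M'',L'')$ be a simple blow-down. For a curve $\Gamma\subset M''$ with strict transform $\Gamma'$, put $\mu=E\cdot\Gamma'\ge0$. Then
$$L''\cdot\Gamma=L'\cdot\Gamma'+\mu,\qquad K_{M''}\cdot\Gamma=K_{M'}\cdot\Gamma'-(n-1)\mu.\tag{6}$$
Suppose $(M',L')$ satisfies (P). Then $L''$ is nef. If $L''\cdot\Gamma=0$, then $\mu=L'\cdot\Gamma'=0$, so $K_{M''}\cdot\Gamma\ge0$. Hence (P) holds at every stage of any first reduction $\Phi:(\mathcal M,\mathcal L)\to(M,L)$.

**The first reduction is on the list.** At each stage,
$$K_{M'}+(n-2)L'=\sigma^*(K_{M''}+(n-2)L'')+E.$$
So $K_{\mathcal M}+(n-2)\mathcal L$ is $\Phi^*(K_M+(n-2)L)$ plus an effective divisor. By (5), $K_M+(n-2)L$ is not nef.

Since $L$ is nef, $K_M+(n-2)L$ is nonnegative on the $K_M$-nonnegative part of $\overline{NE}(M)$. By (T1) it is therefore negative on some ray $R$. Property (P) gives $L\cdot R>0$, and hence $\tau(R)>n-2$. The birational case of Proposition 3 is excluded by the definition of first reduction. So $(M,L)$ has type A, B or C.

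**In type A nothing was blown down.** Otherwise, let the last step $M'\to M$ of $\Phi$ be the blow-up of $p$. In each of A1–A3 there is a line $\Gamma$ through $p$, with $L\cdot\Gamma=1$ and $K_M\cdot\Gamma\le-n$. Formula (6) with $\mu=1$ gives $L'\cdot\Gamma'=0$ and $K_{M'}\cdot\Gamma'\le-1$. This contradicts (P). So in this case $(\mathcal M,\mathcal L)$ itself has type A.

**In type B3 the base is ruled.** The curve $C$ is nef on $S$, and $K_S\cdot C<0$ by (5). So all plurigenera of $S$ vanish, and $S$ is birationally ruled.

The map $\Phi$ is an isomorphism over the complement of a finite set. Hence a general fibre of $\varphi\circ\Phi$, polarized by $\mathcal L$, is $(\mathbb P^{n-2},\mathcal O(1))$. Its intersection number with $S$ is one. Thus $S\to Y$ is birational, and $Y$ is birationally ruled. ∎

## 5. A by-product: the sectional genus

This section is not needed for the Theorem. The other application in [BKLN], Propositions 5.1 and 5.2, depends on the same quoted classification. Their deduction can now be run from Section 3 instead.

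Define $g(M,L)$ by $2g(M,L)-2=(K_M+(n-1)L)\cdot L^{n-1}$. The rays-positive pairs of [BKLN] have $L$ nef and $tK_M+L$ nef for some $t>0$, so they satisfy (P).

**Corollary 4.** *Let $(M,L)$ satisfy (P), with $n\ge2$. Then $g(M,L)\ge0$.*

- *Equality holds exactly for A1, A2, $(\mathbb P^2,\mathcal O(2))$ and scrolls over $\mathbb P^1$.*
- *If $g(M,L)=1$, then either $L^n=K_M\cdot L^{n-1}=0$, or $L$ is big and $-K_M=(n-1)L$, or $L$ is big and $(M,L)$ is a scroll over an elliptic curve.*

*Proof.* Put $D=K_M+(n-1)L$. If $D$ is not nef, (T1) and (P) give a ray with $L\cdot R>0$ and $\tau>n-1$. For $n\ge3$ the pair then has type A, by Proposition 3.

For $n=2$ such a ray has $r>a\ge1$, so (2) excludes a birational contraction. Steps 2 and 3 apply and give $a<r\le f+1\le3$. The solutions are A1–A3 and $(\mathbb P^2,\mathcal O(2))$.

A scroll over a curve $Y$ has sectional genus $g(Y)$, and the other pairs just listed have sectional genus zero.

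If $D$ is nef, then $g(M,L)\ge1$. Suppose equality holds, so that $D\cdot L^{n-1}=0$. If $L^n=0$, then $K_M\cdot L^{n-1}=0$. Otherwise $D-K_M$ is nef and big, so $|mD|$ is free for all $m\gg0$ by the base point free theorem [KM, Theorem 3.3]. A nonzero general member of a free system has positive $L$-degree, because $L$ is nef and big. Hence $mD\sim0$ for all $m\gg0$, and so $D\sim0$. ∎
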